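\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{The Morse index theorem without the Legendre condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spf}{\operatorname{sf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bp}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\qe}{\hfill{\rm Q.E.D.}\medskip}

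\begin{document}
\maketitle

\begin{abstract}
{\it We prove a Morse index theorem for quadratic Lagrangians under arbitrary selfadjoint boundary conditions. The leading coefficient is only bounded and measurable; it may degenerate and change its signature.}
\end{abstract}

\section{Introduction}

Morse's index theorem \cite{Mo} computes the index of the second variation of energy along a Riemannian geodesic by counting conjugate points. In 1976, J. J. Duistermaat \cite{Du} extended it to general boundary conditions and to all Lagrangians whose Hessian $p$ in the velocities is positive definite. The count then becomes a Maslov index. If $p$ is invertible but indefinite, the Morse index is infinite and must be replaced by a relative index or a spectral flow; for semi-Riemannian geodesics see \cite{PT,PPT,GPP,MPP}. In 2001, C. Zhu \cite[Theorem 1.1]{Zh01} considered paths of index forms with invertible $C^1$ coefficients $p_s$ and a fixed boundary condition. He proved that minus the spectral flow equals the change of the Maslov-type index, and in \cite{Zh06} he extended this to higher order. Spectral flow formulas for the differential operators are now known for moving boundary conditions and unbounded intervals \cite{HP}, and for singular endpoints and varying domains \cite{HPW1,HPW2}; see also \cite{Pr}. In the Lagrangian results just listed, $p$ is invertible throughout the interior of the interval. Following \cite{Zh01}, we call invertibility of $p$ the {\bf Legendre condition}.

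Degenerate problems have been studied when the ordinary index is finite. A. Agrachev and I. Beschastnyi \cite{AB1,AB2} compute it from Jacobi curves, whose existence is proved when the positive or the negative index of the Hessian is finite; see also \cite{ABB,AM}. Uncontrollable Hamiltonian systems with a semidefinite leading block are treated in \cite{KS}, and oscillation numbers of arbitrary Lagrangian paths in \cite{ESS}.

Here we drop the Legendre condition and assume nothing about the sign of $p$. Three obstacles appear.
\begin{description}
\item[(1)] The index form is not Fredholm, and its positive and negative indices may both be infinite.
\item[(2)] There may be no Hamiltonian flow, hence no symplectic path.
\item[(3)] Regular approximations of the same form may have different indices.
\end{description}
We meet the first by a variational definition of the relative index, and the other two by a monotone limit in the universal cover of the Lagrangian Grassmannian.

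A {\bf system} is a tuple $\Sigma=(A,Z,p,q,r)$ of matrix functions on $[0,T]$ with
$$A,r\in L^1(\C^{n\times n}),\quad Z,q^*\in L^2(\C^{n\times l}),\quad p\in L^\infty(\C^{l\times l}),\quad p=p^*,\quad r=r^*.$$
Continuity of a family of systems refers to these norms. Put $H=\C^n\oplus L^2([0,T],\C^l)$. For $v=(x_0,u)\in H$ let $x$ solve $\dot x=Ax+Zu$, $x(0)=x_0$, and set $\partial v=(x(0),x(T))$. The index form is
\begin{equation}\label{form}
\I(v,v')=\int_0^T\big((pu+qx,u')+(q^*u+rx,x')\big)\,dt .
\end{equation}
We write $\I(v)$ for $\I(v,v)$. A {\bf Lagrangian system} is one with $l=n$, $A=0$, $Z=I$. Then $u=\dot x$, $H$ is the Sobolev space $H^1$, and (\ref{form}) is the form of \cite{Zh01}. Forms of higher order arise from $x=(y,\dots,y^{(k-1)})$, $u=y^{(k)}$.

Let $\La$ be the set of Lagrangian subspaces of $\C^{2n}\oplus\C^{2n}$ for the symplectic form $(\eta,\xi')-(\xi,\eta')$. A {\bf boundary condition} is any $W\in\La$. It can be written uniquely as
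$$W=\{(\eta,\xi);\ \xi\in R,\ \eta+h\xi\in R^\perp\},$$
where $R\subset\C^{2n}$ is a subspace and $h$ is Hermitian and vanishes on $R^\perp$. The spaces $W(R)$ of \cite{Zh01} are those with $h=0$. Define
\begin{align*}
\I_W(v)&=\I(v)+(h\partial v,\partial v)&&\text{on } H_R=\{v\in H;\ \partial v\in R\},\\
\hat\I_W(v,\lambda)&=\I(v)+(h\partial v,\partial v)-2\re(\lambda,\partial v)&&\text{on } H\oplus R^\perp .
\end{align*}
The second form imposes the constraint by a Lagrange multiplier. With $\Delta$ the diagonal of $\C^{2n}$ and $m^\pm$ the positive and negative indices, put
$$d(W)=\dim(R+\Delta)^\perp-m^-(h|_{R\cap\Delta}),\qquad \alpha(W)=\dim(R+\partial H)^\perp .$$
For Lagrangian systems $\alpha(W)=0$.

We call $\Sigma$ {\bf regular} if $p^{-1}\in L^\infty$. In that case let $\gamma$ be the fundamental solution of $\dot z=Jbz$, where $z=(\pi,x)$ and
\begin{equation}\label{ham}
J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix},\qquad
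b=\begin{pmatrix}Zp^{-1}Z^*&A-Zp^{-1}q\\ A^*-q^*p^{-1}Z^*&q^*p^{-1}q-r\end{pmatrix}\in L^1 .
\end{equation}
The boundary values of $z$ are $\eta=(-\pi(0),\pi(T))$ and $\xi=(x(0),x(T))$. In these coordinates the graph $\Gr(g)$ of a symplectic matrix $g$ lies in $\La$. We use the Maslov index $i(\cdot,\cdot)$ and the Maslov-type index $i_W(\gamma)=i(\Gr(\gamma),W)$ with the conventions of \cite{Zh01}; see \S3.

Our first theorem extends Zhu's formula to all paths of Fredholm forms of the type (\ref{form}).

\begin{Th}\label{T1}
{\rm(a)} The form $\I_W$ is Fredholm if and only if $\Sigma$ is regular.

{\rm(b)} Let $\Sigma_s$, $0\le s\le1$, be a continuous path of regular systems, and let $W_s$ be given by a continuous path $(R_s,h_s)$. Then
\begin{equation}\label{sf}
-\spf\{\hat\I_{s,W_s}\}=i\big(\Gr(\gamma_s(T)),W_s;\ 0\le s\le 1\big).
\end{equation}
If $\alpha$ is constant along the path, $\hat\I$ may be replaced by $\I$. If $W_s=W$ is constant, the right side equals $i_W(\gamma_1)-i_W(\gamma_0)$.
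\end{Th}

\begin{Cor}\label{C1}
Let $b_s=(b_{ij,s})$ be any $L^1$-continuous path of Hermitian $2n\times2n$ matrix functions, and let $B_\pm$ be the positive and negative parts of $b_{11,s}$. Then {\rm(\ref{sf})} holds for the fundamental solutions of $\dot z=Jb_sz$ and the forms
$$\int_0^T\big(|u_+|^2-|u_-|^2-(b_{22,s}x,x)\big)\,dt,\qquad \dot x=b_{12,s}x+B_+^{1/2}u_++B_-^{1/2}u_- .$$
\end{Cor}

So the rank and the signature of $b_{11,s}(t)$ may vary freely with $s$ and $t$.

For singular systems the spectral flow is undefined, by Theorem \ref{T1}(a), and we need an index of a single form. Let $\Pi(t)$ be the spectral projection of $p(t)$ for $(-\infty,0)$, and set
$$P(x_0,u)=(0,\Pi u),\qquad |v|_+^2=\int_0^T\big(|u-\Pi u|^2+|x|^2\big)\,dt .$$

\begin{Def}\label{D1}
A closed subspace $N\subset H_R$ is {\bf admissible} if $P|_N:N\to\im P$ is Fredholm. It is {\bf stably negative} if $\I_W\le-c|\cdot|_+^2$ on $N$ for some $c>0$. The {\bf relative Morse index} is
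$$\mu(\I_W)=\sup\{\ind(P|_N);\ N\text{ admissible and stably negative}\}\in\Z\cup\{\pm\infty\}.$$
\end{Def}

If $p\ge0$, then $P=0$, the admissible subspaces are the finite dimensional ones, and $\mu(\I_W)$ is the ordinary Morse index $m^-(\I_W)$. If $\Sigma$ is regular, $\mu(\I_W)$ is the usual relative Morse index, whose changes are measured by the spectral flow (Lemmas \ref{Lsf} and \ref{Lmu}).

\begin{Th}\label{T2}
For every regular system and every $W\in\La$,
\begin{equation}\label{reg}
\mu(\I_W)=i_W(\gamma)-d(W)+\alpha(W).
\end{equation}
\end{Th}

For Lagrangian systems with $p>0$ this is Duistermaat's theorem; compare \cite[Corollary 1.1]{Zh01} and \cite{HWY}. For Lagrangian systems with the smoothness of \cite{Zh01} and $h=0$, it also follows from Theorems 1.1 and 1.2 there.

We come to the main result. For an arbitrary system and $\ep,\delta>0$, let $\gamma_{\ep,\delta}$ be the fundamental solution of the regular system
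$$\Sigma_{\ep,\delta}=(A,\ Z,\ p+\ep(I-\Pi)-\delta\Pi,\ q,\ r+\ep I).$$

\begin{Th}\label{T3}
Let $\Sigma$ be any system.

{\rm(a)} For every $W\in\La$ the following limits exist in $\Z\cup\{\pm\infty\}$, and
\begin{equation}\label{main}
\mu(\I_W)=\lim_{\ep\downarrow0}\,\lim_{\delta\downarrow0}\,i_W(\gamma_{\ep,\delta})-d(W)+\alpha(W).
\end{equation}

{\rm(b)} The index $\mu(\I_W)$ is $+\infty$ for all $W$, or $-\infty$ for all $W$, or finite for all $W$. In the finite case the paths $\Gr(\gamma_{\ep,\delta})$ have an iterated limit $\ell$ in the universal cover of $\La$. Its endpoint contains a subspace $\Gamma^0$ such that, for all $W\in\La$,
\begin{equation}\label{limit}
\mu(\I_W)=i_W(\ell)-d(W)+\dim(\Gamma^0\cap W).
\end{equation}

{\rm(c)} If the index is finite and $p\ge0$, the last term in {\rm(\ref{limit})} is $\alpha(W)$. If $p$ is invertible almost everywhere and $Z|p|^{-1/2},\,|p|^{-1/2}q\in L^2$, then {\rm(\ref{reg})} holds as it stands.
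\end{Th}

For a Lagrangian system with bounded $q$, the last condition says only that $p^{-1}\in L^1$. For $p\ge0$ the theorem is close in content to the results of \cite{AB1}, although the limit is a different one. When $p$ is degenerate and takes both signs we know of no earlier index theorem. The order of the limits matters (Example \ref{E}). In the singular indefinite case Definition \ref{D1} uses the inner product of $\C^l$ through $\Pi$. The theorem holds for each choice of it, but we do not claim that $\mu$ is independent of that choice.

For a generic smooth real Lagrangian the limit can be evaluated. Suppose that $\Sigma$ is a Lagrangian system with $p\in C^2$, $q\in C^1$, $r\in C^0$, and that
\begin{description}
\item[(F)] the zeros $t_1,\dots,t_k$ of $\det p$ are simple and lie in $(0,T)$, and $(q(t_j)e_j,e_j)$ is real, where $e_j$ is a unit vector spanning $\ker p(t_j)$.
\end{description}
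For real coefficients the second condition is automatic, and the first holds for an open dense set of $p$. The matrix $b$ is not integrable at $t_j$. Put $\phi_j=(e_j,-q(t_j)^*e_j)$. A {\bf broken solution} is a solution of $\dot z=Jbz$ away from the $t_j$ which has one-sided limits at each $t_j$ and jumps there by a multiple of $J\phi_j$. Let $\gamma^{\sigma,L}$ be the fundamental solution obtained when $b$ is replaced by $\frac{L}{2\sigma}\phi_j\phi_j^*$ on each interval $|t-t_j|<\sigma$.

\begin{Th}\label{T4}
Under these assumptions $\mu(\I_W)$ is finite for all $W$. If no nonzero broken solution has boundary values in $W$, there are $\sigma_0,L_0>0$ such that
\begin{equation}\label{fold}
\mu(\I_W)=i_W(\gamma^{\sigma,L})-d(W)\qquad\text{for } 0<\sigma<\sigma_0,\ L<-L_0 .
\end{equation}
In general, for all small $\rho>0$, replacing $r$ by $r+\rho I$ preserves $\mu(\I_W)$ and removes all such broken solutions.
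\end{Th}

Several of our tools are borrowed. Relative dimensions and their relation to the spectral flow come from \cite{FPR,Ab}, and Definition \ref{D1} is in the spirit of the min-max principles in spectral gaps \cite{DES}. Adding $\ep|u|^2$ to a singular cost is classical in control theory \cite{JGL}. Reduction to a form on the boundary values goes back to \cite{Mo,Du}. Monotone limits of Lagrangian subspaces underlie Agrachev's $\mathcal L$-derivative \cite{AB1}.

Section 2 treats the spectral flow and relative indices, and Section 3 the Maslov-type index and its monotone limits. The theorems are proved in Section 4.

\section{Spectral flow}

\subsection{Definitions}

Let $\hat X$ be a Hilbert space and $P$ an orthogonal projection on it. Let $\Q$ be a bounded Hermitian form on a closed subspace $X$. We extend its operator by the identity on $X^\perp$ to an operator $G$ on $\hat X$, and denote by $Q$ the spectral projection of $G$ for $(-\infty,0)$. A subspace is {\bf negative} if $\Q(v)<0$ for all its nonzero vectors.

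\begin{Def}
The form $\Q$ is {\bf $P$-Fredholm} if $G$ is Fredholm and $Q-P$ is compact. Then $P:\im Q\to\im P$ is Fredholm, and $m_P(\Q)$ denotes its index. We put $\bar m_P(\Q)=m_P(\Q)+\dim\ker\Q$.
\end{Def}

Suppose that $G$ is a compact perturbation of an invertible selfadjoint $D$ with negative spectral projection $P$. Then $\Q$ is $P$-Fredholm. Indeed, $Q=f(G)$ and $P=f(D)$ for one continuous function $f$, and $f(G)-f(D)$ is compact by polynomial approximation.

Let $G_s$ be a norm continuous path of selfadjoint Fredholm operators. Divide the parameter interval into pieces on each of which, for some $a>0$, the number $-a$ is not in the spectrum of $G_s$ and $[-a,0]$ misses the essential spectrum. Then $-\spf\{G_s\}$ is the sum, over the pieces, of the change in the number of eigenvalues in $(-a,0)$; see \cite{Ph,Zh06}. The spectral flow of forms $\Q_s$ on continuously varying subspaces is that of the operators $G_s$.

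\subsection{Calculation of the relative index}

\begin{Lemma}\label{Lsf}
Let $P_s$ and $G_s$ be norm continuous, and let $\Q_s$ be $P_s$-Fredholm. Then $-\spf\{\Q_s\}=m_{P_1}(\Q_1)-m_{P_0}(\Q_0)$.
\end{Lemma}

\bp On each piece the spectral projection $Q_s^a$ for $(-\infty,-a)$ is continuous. So the index of $P_s:\im Q^a_s\to\im P_s$ is constant. Adding to it the number of eigenvalues in $(-a,0)$ gives $m_{P_s}(\Q_s)$. \qe

\begin{Lemma}\label{Lmax}
Let $\Q$ be $P$-Fredholm, and let $N\subset X$ be a closed negative subspace with $P|_N:N\to\im P$ Fredholm. Then $\ind(P|_N)\le m_P(\Q)$, with equality if $N$ is maximal negative.
\end{Lemma}

\bp Since $\Q\ge0$ on $X\cap\ker Q$, the map $Q|_N:N\to\im Q$ is injective. As $PQ-P$ is compact, $Q|_N$ is Fredholm and
$$\ind(P|_N)=m_P(\Q)+\ind(Q|_N)\le m_P(\Q).$$
If the inequality is strict, $QN$ is a proper closed subspace of $\im Q$. The form $-\Q$ is an equivalent inner product on $\im Q$. Hence some nonzero $w\in\im Q$ is $\Q$-orthogonal to $QN$, and so to $N$. Then $N+\C w$ is a larger negative subspace. \qe

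In particular, if $\Q'\le\Q$ are $P$-Fredholm forms on $X$, then
\begin{equation}\label{mono}
m_P(\Q)\le m_P(\Q'),\qquad \bar m_P(\Q)\le\bar m_P(\Q').
\end{equation}
The second inequality follows from the first, since $\bar m_P(\Q)=m_P(\Q-a\|\cdot\|^2)$ for small $a>0$.

\begin{Lemma}\label{Lsplit}
Let $\Q$ on $X$ and $\Q_1$ on $X_1$ be $P$-Fredholm, and let $\Q_2$ be a form on a finite dimensional space $F$. Suppose that an isomorphism $S:X_1\oplus F\to X$ carries $\Q_1\oplus\Q_2$ to $\Q$, and that $(PS-P)|_{X_1}$ has finite rank. Then $m_P(\Q)=m_P(\Q_1)+m^-(\Q_2)$.
\end{Lemma}

\bp Let $N$ be the image under $S$ of the sum of the two negative spectral subspaces. Then $\ind(P|_N)=m_P(\Q_1)+m^-(\Q_2)$. Moreover $N$ is maximal negative, because $\Q\ge0$ on a complement of $N$. Apply Lemma \ref{Lmax}. \qe

\section{Maslov-type index theory}

\subsection{The Maslov index in a chart}

For $\kappa\in\R$ let $\La_\kappa$ be the set of $\Lambda\in\La$ transversal to $\{\eta=\kappa\xi\}$. Each of them has the form
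$$\Lambda=\{(\eta,\xi);\ \xi=M_\Lambda(\eta-\kappa\xi)\},$$
and $\Lambda\mapsto M_\Lambda$ identifies $\La_\kappa$ with the Hermitian $2n\times2n$ matrices. A given $\Lambda$ lies in $\La_\kappa$ for all but finitely many $\kappa$. So any finite subset of $\La$ lies in one chart.

We use the following standard properties of the Maslov index \cite{CLM,RS,Zh01}. It is additive under catenation and invariant under homotopies with fixed endpoints. For a path of pairs in one chart,
\begin{equation}\label{chart}
i(\Lambda,\Lambda')=m^+\big(M_{\Lambda(1)}-M_{\Lambda'(1)}\big)-m^+\big(M_{\Lambda(0)}-M_{\Lambda'(0)}\big).
\end{equation}
This agrees with \cite[Corollary 3.1]{Zh01}, since the crossing form is the derivative of $M_\Lambda-M_{\Lambda'}$ restricted to its kernel. Finally, the index of a loop with respect to a constant $W$ is independent of $W$, and gives an isomorphism $\pi_1(\La)\to\Z$.

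Let $\tilde\La$ be the universal cover, viewed as homotopy classes of paths starting at $\Gr(I)$. A symplectic path starting at $I$ defines a point of $\tilde\La$ through its graph. For $\ell\in\tilde\La$ with endpoint $\Gamma$, put
$$i_W(\ell)=i(\ell,W),\qquad \bar i_W(\ell)=i_W(\ell)+\dim(\Gamma\cap W).$$
By (\ref{chart}) these functions are locally bounded, and they are constant near $\ell$ if $\Gamma\cap W=0$. A generator of the deck group increases every $i_W$ by one, and $\La$ is compact. Hence:
\begin{description}
\item[(B)] $i_W-i_{W'}$ is bounded on $\tilde\La$, and every set on which $i_W$ is bounded is relatively compact.
\end{description}

\subsection{Monotone families}

We say that $\ell_\tau\in\tilde\La$, $0<\tau\le\tau_0$, {\bf increases} as $\tau\downarrow0$ if $\bar i_W(\ell_\tau)$ is nondecreasing as $\tau\downarrow 0$ for every $W$. Decreasing families are defined in the same way. No continuity in $\tau$ is assumed. Let $\Gamma_\tau$ be the endpoint of $\ell_\tau$.

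\begin{Prop}\label{Pmono}
Suppose that $\ell_\tau$ increases or decreases as $\tau\downarrow0$, and that $\bar i_W(\ell_\tau)$ is bounded for one $W$. Then $\ell_\tau$ converges to some $\ell\in\tilde\La$. Let $\Gamma$ be the endpoint of $\ell$.

{\rm(a)} In the decreasing case, $\lim\bar i_W(\ell_\tau)=\bar i_W(\ell)$ for all $W$.

{\rm(b)} In the increasing case, $\Gamma^0=\Gamma\cap\Gamma_\tau$ is independent of small $\tau$. For each $W$ and all sufficiently small $\tau$ we have $i_W(\ell_\tau)=i_W(\ell)$ and $\Gamma_\tau\cap W=\Gamma^0\cap W$.
\end{Prop}

\bp {\bf Step 1.} Convergence. By (B) the family is relatively compact, and each $\bar i_W(\ell_\tau)$ is eventually constant. Let $\ell,\ell'$ be cluster points, with endpoints $\Gamma,\Gamma'$ in a chart $\La_\kappa$. Then $i_W(\ell)=i_W(\ell')$ whenever $W$ is transversal to $\Gamma$ and $\Gamma'$. Let $c$ be the index of the loop obtained by closing up the two paths inside the chart. For $W\in\La_\kappa$,
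$$i_W(\ell')-i_W(\ell)=c+m^+(M_{\Gamma'}-M_W)-m^+(M_\Gamma-M_W).$$
Taking $M_W$ to be a large multiple of $I$ gives $c=0$. Taking $M_W=M_\Gamma+aI$ with generic small $a>0$ gives $M_{\Gamma'}\le M_\Gamma$. By symmetry $\Gamma=\Gamma'$, and $c=0$ then gives $\ell=\ell'$.

{\bf Step 2.} Monotonicity in a chart. Fix $W$ and a chart containing $\Gamma$ and $W$. For small $\tau$, $\ell_\tau$ lies in the sheet of $\ell$ over this chart. Write $M=M_\Gamma$ and $M_\tau=M_{\Gamma_\tau}$. For $W'$ in the chart, $\bar i_{W'}(\ell_\tau)$ is a constant depending on $W'$ plus the number of nonnegative eigenvalues of $M_\tau-M_{W'}$. If $\bar i_{W'}(\ell_\tau)\le\bar i_{W'}(\ell_{\tau'})$ for all $W'$, the choice $W'=\Gamma_\tau$ shows that $M_\tau\le M_{\tau'}$.

So in case (a) we have $M_\tau\downarrow M$, and the number of nonnegative eigenvalues of $M_\tau-M_W$ is eventually that of $M-M_W$. This proves (a). In case (b) we have $M_\tau\uparrow M$, so eventually $m^+(M_\tau-M_W)=m^+(M-M_W)$, that is, $i_W(\ell_\tau)=i_W(\ell)$.

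{\bf Step 3.} The intersections in case (b). The matrices $D_\tau=M-M_\tau\ge0$ decrease to $0$. Their kernels increase and therefore stabilize. These kernels correspond to $\Gamma\cap\Gamma_\tau$, which defines $\Gamma^0$. Let $E=M-M_W$, with generalized inverse $E^\dagger$. If $(M_\tau-M_W)y=0$, then $Ey=D_\tau y$, and
$$(D_\tau y,y)=(E^\dagger D_\tau y,D_\tau y)\le\|E^\dagger\|\,\|D_\tau\|\,(D_\tau y,y).$$
For small $\tau$ this forces $D_\tau y=0$, and hence $Ey=0$. Thus $\Gamma_\tau\cap W=\Gamma^0\cap W$. \qe

\section{Proof of the main results}

We apply \S2 with $\hat X=H\oplus\C^{2n}$ and with the projection $P$ of \S1, extended by zero. By Gronwall's inequality and the Arzel\`a--Ascoli theorem, the map $v\mapsto x$ from $H$ to $C([0,T],\C^n)$ is compact and depends norm continuously on $(A,Z)$. So the operator $G$ of $\I$ depends continuously on $\Sigma$. Every term of (\ref{form}) except $\int(pu,u')$ is compact. Hence, for regular $\Sigma$, all the forms built below from $\I$ by finite dimensional modifications are $P$-Fredholm.

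\begin{Lemma}\label{Lgreen}
If $\Sigma$ is regular, then
\begin{gather}
\Gr(\gamma(T))=\{(\eta,\partial v);\ v\in H,\ Gv=\partial^*\eta\},\label{cauchy}\\
\dim\big(\Gr(\gamma(T))\cap W\big)=\dim\ker\I_W+\alpha(W).\label{null}
\end{gather}
\end{Lemma}

\bp The equation $\dot z=Jbz$ is equivalent to
$$\dot x=Ax+Zu,\qquad \dot\pi=-A^*\pi+q^*u+rx,\qquad pu+qx=Z^*\pi ,$$
where the last equation determines $u\in L^2$. Let $v\in H$, and let $\pi$ be any solution of the second equation. Differentiating $(\pi,x')$ gives
$$\I(v,v')=\int_0^T(pu+qx-Z^*\pi,u')\,dt+(\pi(T),x'(T))-(\pi(0),x'(0)).$$
So a solution $z$ gives a pair $(v,\eta)$ with $Gv=\partial^*\eta$. Conversely, given such a pair, choose $\pi(T)$ to be the second component of $\eta$. Varying $u'$ gives the third equation, and varying $x'(0)$ shows that $-\pi(0)$ is the first component of $\eta$. Thus solutions correspond bijectively to such pairs, and (\ref{cauchy}) follows.

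A vector $v\in H_R$ lies in $\ker\I_W$ exactly when $Gv+\partial^*h\partial v\in\partial^*R^\perp$. So $(v,\eta)\mapsto v$ maps the solutions with boundary values in $W$ onto $\ker\I_W$. Its kernel is $R^\perp\cap\ker\partial^*=(R+\partial H)^\perp$. \qe

\begin{Lemma}\label{Lmu}
If $\Sigma$ is regular, then $\mu(\I_W)=m_P(\I_W)$. Moreover, for every $c>0$,
\begin{equation}\label{strict}
\bar m_P\big(\I_W+c|\cdot|_+^2\big)\le m_P(\I_W).
\end{equation}
\end{Lemma}

\bp If $v\ne0$ and $|v|_+=0$, then $x=0$ and $u=\Pi u\neq0$, so $\I_W(v)=\int(pu,u)<0$. Hence stably negative subspaces are negative, and $\mu\le m_P$ by Lemma \ref{Lmax}. The negative spectral subspace of $\I_W$ is admissible and stably negative, so equality holds.

The form $\I_W+c|\cdot|_+^2$ belongs to a regular system with the same $\Pi$. Its nonpositive spectral subspace is admissible, and is stably negative for $\I_W$. This gives (\ref{strict}). \qe

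The next lemma reduces the regular case to matrices.

\begin{Lemma}\label{Lkey}
Let $\Sigma$ be regular, and let $\Gamma=\Gr(\gamma(T))$ and $W$ lie in $\La_\kappa$. Then the form $\I^\kappa(v)=\I(v)-\kappa|\partial v|^2$ on $H$ has an invertible operator, and
\begin{align}
m_P(\hat\I_W)&=m_P(\I^\kappa)+m^+(M_\Gamma-M_W)-m^-(M_W),\label{key1}\\
m_P(\hat\I_W)&=m_P(\I_W)+\dim R^\perp-\alpha(W).\label{key2}
\end{align}
\end{Lemma}

\bp The form $\I^\kappa$ belongs to the boundary condition $\{\eta=\kappa\xi\}$. By (\ref{null}) its Fredholm operator $G_\kappa$ is invertible. By (\ref{cauchy}), $M_\Gamma=\partial G_\kappa^{-1}\partial^*$. The matrix $M_W$ vanishes on $R^\perp$ and equals $-(h+\kappa)^{-1}$ on $R$. Consider the form
$$\mathcal J(v,\zeta)=\I^\kappa(v)-2\re(\zeta,\partial v)+(M_W\zeta,\zeta)\qquad\text{on } H\oplus\C^{2n}.$$
The substitution $v=v'+G_\kappa^{-1}\partial^*\zeta$ turns it into
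$$\I^\kappa(v')+((M_W-M_\Gamma)\zeta,\zeta).$$
Next let $P_R$ and $P_{R^\perp}$ be the orthogonal projections. The substitution
$$\zeta=\zeta'-(h+\kappa)P_R\partial v+\lambda-\tfrac\kappa2P_{R^\perp}\partial v,\qquad \zeta'\in R,\ \lambda\in R^\perp,$$
turns $\mathcal J$ into $\hat\I_W(v,\lambda)+(M_W\zeta',\zeta')$. Two applications of Lemma \ref{Lsplit} give (\ref{key1}).

For (\ref{key2}), choose a complement $F$ of $H_R$ in $H$. The map $P_{R^\perp}\partial$ takes $F$ isomorphically onto the orthogonal complement $F'$ of $(R+\partial H)^\perp$ in $R^\perp$. So for each $v\in H_R$ there is a unique $\lambda(v)\in F'$ such that $(v,\lambda(v))$ is $\hat\I_W$-orthogonal to $F$. This vector is also orthogonal to $R^\perp$, and $\hat\I_W(v,\lambda(v))=\I_W(v)$. Thus $\hat\I_W$ splits into $\I_W$ and its restriction to $F\oplus R^\perp$.

This restriction has kernel $(R+\partial H)^\perp$. On $F\oplus F'$ it is nondegenerate, and it vanishes on the half dimensional subspace $F'$. Its negative index is therefore $\dim F'=\dim R^\perp-\alpha(W)$. Apply Lemma \ref{Lsplit}. \qe

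\noindent{\bf Proof of Theorem \ref{T1}.}\hspace{2mm}
(a) The form is Fredholm exactly when multiplication by $p$ on $L^2$ is Fredholm. This holds if $\Sigma$ is regular. Otherwise the spectral subspace of that operator for $[-a,a]$ is nonzero for every $a>0$. It is invariant under multiplication by indicator functions, hence infinite dimensional. So the operator is not Fredholm.

(b) The projections $P_s$ and the subspaces $\Gamma_s=\Gr(\gamma_s(T))$ are continuous in $s$. Divide $[0,1]$ into intervals on each of which $\Gamma_s$ and $W_s$ stay in one chart $\La_\kappa$. On such an interval $m_{P_s}(\I_s^\kappa)$ is constant, by Lemma \ref{Lsf} and invertibility. The number $m^-(M_{W_s})$ is constant because $M_{W_s}$ has constant rank. By (\ref{key1}) and (\ref{chart}), the change of $m_{P_s}(\hat\I_{s,W_s})$ over the interval is the Maslov index of $(\Gamma_s,W_s)$. Summing and using Lemma \ref{Lsf} gives (\ref{sf}).

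If $\alpha$ is constant, then $P_{R_s^\perp}\partial_s$ has constant rank, so its kernel $H_{R_s}$ varies continuously. By (\ref{key2}) and Lemma \ref{Lsf} the two spectral flows agree. The last assertion follows from homotopy invariance applied to $\gamma_s(t)$, since $\gamma_s(0)=I$. \qe

\noindent{\bf Proof of Corollary \ref{C1}.}\hspace{2mm}
Take $A=b_{12,s}$, $Z=(B_+^{1/2},B_-^{1/2})$, $p=\operatorname{diag}(I,-I)$, $q=0$ and $r=-b_{22,s}$. This system is regular, and (\ref{ham}) returns $b_s$. The matrix maps $B\mapsto B_\pm^{1/2}$ are continuous and satisfy $\|B_\pm^{1/2}\|^2\le\|B\|$. So they induce continuous maps $L^1\to L^2$, and Theorem \ref{T1} applies. \qe

\noindent{\bf Proof of Theorem \ref{T2}.}\hspace{2mm}
Apply Theorem \ref{T1} to $\Sigma_s=(sA,sZ,p,sq,sr)$ with $W$ fixed. Here $\gamma_0\equiv I$. By Lemma \ref{Lsf} and (\ref{key2}), the quantity $m_P(\I_W)-\alpha(W)$ changes by $i_W(\gamma)$ between $s=0$ and $s=1$.

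At $s=0$ we have $\partial v=(x_0,x_0)$, and $\I_W$ is the direct sum of $h|_{R\cap\Delta}$ and $\int(pu,u)$. So there $m_P(\I_W)=m^-(h|_{R\cap\Delta})$ and $\alpha(W)=\dim(R+\Delta)^\perp$, whose difference is $-d(W)$. Lemma \ref{Lmu} now gives (\ref{reg}). \qe

Adding (\ref{null}) to (\ref{reg}), we obtain for regular systems
\begin{equation}\label{bar}
\bar i_W(\gamma)=\bar m_P(\I_W)+d(W).
\end{equation}

\noindent{\bf Proof of Theorem \ref{T3}.}\hspace{2mm}
Put
$$\I^{\ep,\delta}=\I_W+\ep|\cdot|_+^2-\delta\|P\cdot\|^2 .$$
For $\ep,\delta>0$ this is the index form of the regular system $\Sigma_{\ep,\delta}$, which has the same $\Pi$ and $\alpha$ as $\Sigma$. By (\ref{mono}), $m_P(\I^{\ep,\delta})$ is nonincreasing in $\ep$ and nondecreasing in $\delta$. So its iterated limit exists and equals
$$\mu^*=\sup_{\ep>0}\,\inf_{\delta>0}\,m_P(\I^{\ep,\delta}).$$
By Theorem \ref{T2}, part (a) is the assertion $\mu(\I_W)=\mu^*$.

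{\bf Step 1.} $\mu(\I_W)\le\mu^*$. Let $N$ be admissible and stably negative with constant $c$. For $\ep<c$ and every $\delta>0$ we have, on $N$,
$$\I^{\ep,\delta}\le-(c-\ep)|\cdot|_+^2-\delta\|P\cdot\|^2 .$$
The right side is negative on nonzero vectors. Lemma \ref{Lmax} gives $\ind(P|_N)\le m_P(\I^{\ep,\delta})$, and so $\ind(P|_N)\le\mu^*$.

{\bf Step 2.} $\mu(\I_W)\ge\mu^*$. Let $k\le\mu^*$ be an integer. Fix $\ep>0$ such that $m_P(\I^{\ep,\delta})\ge k$ for all $\delta>0$, and put $\Q=\I^{\ep,0}$. This form need not be Fredholm. On $H_R\cap\ker P$, however, it is a compact perturbation of a uniformly positive form. So it is uniformly positive on a closed subspace $X_1$ of finite codimension in $H_R\cap\ker P$. Let $X_2$ be the $\Q$-orthogonal complement of $X_1$ in $H_R$. Then $H_R=X_1\oplus X_2$. Since $PX_1=0$, this sum is orthogonal for every $\I^{\ep,\delta}$.

The map $P|_{X_2}$ has finite dimensional kernel, and its image $PH_R$ has finite codimension in $\im P$. So it is Fredholm; let $k'$ be its index. We claim that
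\begin{equation}\label{claim}
m^+(\Q|_{X_2})\le k'-k .
\end{equation}
Let $F\subset X_2$ be a finite dimensional subspace on which $\Q$ is positive definite. For small $\delta>0$ the form $\I^{\ep,\delta}$ is positive definite on $F$, and hence on $X_1\oplus F$. So its negative spectral subspace $N_\delta$ meets $X_1\oplus F$ only in $0$. Let $S:N_\delta\to X_2$ be the projection along $X_1$. It is injective, and its image meets $F$ only in $0$. Since $PS=P|_{N_\delta}$, the map $S$ is Fredholm and
$$k\le m_P(\I^{\ep,\delta})=k'+\ind S\le k'-\dim F .$$
This proves (\ref{claim}).

Let $N$ be the nonpositive spectral subspace of $\Q|_{X_2}$. By (\ref{claim}) its codimension in $X_2$ is at most $k'-k$. So $N$ is admissible and $\ind(P|_N)\ge k$. The inequality $\Q\le0$ on $N$ says that $N$ is stably negative. Hence $\mu(\I_W)\ge k$, and (a) is proved.

{\bf Step 3.} Proof of (b). The three alternatives follow from (a) and (B). Suppose that the index is finite, and let $\ell_{\ep,\delta}\in\tilde\La$ be the class of $\Gr(\gamma_{\ep,\delta})$. By (\ref{strict}),
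$$m_P(\I^{\ep,\delta})\le\bar m_P(\I^{\ep,\delta})\le m_P(\I^{\ep/2,\delta}).$$
So $\bar m_P(\I^{\ep,\delta})$ also has the iterated limit $\mu(\I_W)$. By (\ref{bar}),
\begin{equation}\label{barlim}
\lim_{\ep\downarrow0}\lim_{\delta\downarrow0}\bar i_W(\ell_{\ep,\delta})=\mu(\I_W)+d(W)\qquad\text{for all }W.
\end{equation}
By (\ref{mono}) and (\ref{bar}), $\ell_{\ep,\delta}$ decreases as $\delta\downarrow0$ and increases as $\ep\downarrow0$. Apply (\ref{barlim}) for one $W$. It shows that for all small $\ep$ the family $\ell_{\ep,\delta}$, $\delta\downarrow0$, satisfies the hypothesis of Proposition \ref{Pmono}(a). Hence it has a limit $\ell_\ep$, and $\bar i_W(\ell_\ep)=\lim_\delta\bar i_W(\ell_{\ep,\delta})$ for all $W$.

The family $\ell_\ep$ increases as $\ep\downarrow0$, with bounded index. Proposition \ref{Pmono}(b) gives its limit $\ell$ and a subspace $\Gamma^0$ such that
$$\lim_{\ep\downarrow0}\bar i_W(\ell_\ep)=i_W(\ell)+\dim(\Gamma^0\cap W).$$
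Together with (\ref{barlim}) this is (\ref{limit}).

{\bf Step 4.} Proof of (c). Put $\theta=I-\Pi+|p|^{-1/2}\Pi$, where the last term is taken to be zero on $\ker\Pi$. Under either hypothesis of (c), $Z\theta$ and $\theta q$ lie in $L^2$. We show that this implies $\dim(\Gamma^0\cap W)=\alpha(W)$ whenever the index is finite.

Consider the system $\Sigma'=(A,Z\theta,p(I-\Pi)-\Pi,\theta q,r)$, obtained by substituting $u=\theta u'$. The operator $\theta^{-1}$ is bounded on $L^2$ and has dense range. So $\Sigma'$ has the same finite dimensional space $\partial H$ as $\Sigma$, and hence the same $\alpha$. For $\ep>0$ the system $\Sigma'_{\ep,0}$ is regular. By dominated convergence its Hamiltonian is the $L^1$ limit of that of $\Sigma_{\ep,\delta}$ as $\delta\downarrow0$. Thus $\ell_\ep$ is the class of its fundamental solution.

Let $\Q_\ep$ be its index form for the boundary condition $W$. By Theorem \ref{T2} and Proposition \ref{Pmono}(b), $m_P(\Q_\ep)$ is constant for small $\ep$. Then (\ref{strict}) gives $\ker\Q_\ep=0$ for small $\ep$. By (\ref{null}) and Proposition \ref{Pmono}(b), $\dim(\Gamma^0\cap W)=\alpha(W)$.

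Under the second hypothesis of (c), we have $b\in L^1$, and the Hamiltonians of $\Sigma_{\ep,\delta}$ converge to $b$ in $L^1$ as $(\ep,\delta)\to0$. So the index is finite and $\ell$ is the class of $\Gr(\gamma)$. Then (\ref{limit}) becomes (\ref{reg}). \qe

\noindent{\bf Proof of Theorem \ref{T4}.}\hspace{2mm}
Put $Y_j=J\phi_j\phi_j^*$. By (F) we have $\phi_j^*J\phi_j=0$. So $Y_j^2=0$, and $e^{sY_j}=I+sY_j$ is symplectic for real $s$.

{\bf Step 1.} Removing the singular part. Choose small disjoint intervals $|t-t_j|\le a$. On the $j$th one, $p(t)$ has a simple eigenvalue $\chi(t)$ of class $C^2$ with $\chi(t_j)=0\ne\dot\chi(t_j)$. The other eigenvalues stay away from $0$. The spectral projection for $\chi$ and the matrix $q$ are $C^1$, and
$$(bz,z)=(p^{-1}(\pi-qx),\pi-qx)-(rx,x).$$
So on this interval the Hamiltonians of $\Sigma$, of $\Sigma_{\ep,\delta}$ and of $\gamma^{\sigma,L}$ all have the form $\beta\phi_j\phi_j^*+c$, with $c$ uniformly bounded. The scalar $\beta$ is as follows.
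\begin{itemize}
\item For $\Sigma$, it is $1/\chi$.
\item For $\Sigma_{\ep,\delta}$, it is $1/(\chi+\ep)$ where $\chi\ge0$, and $1/(\chi-\delta)$ where $\chi<0$.
\item For $\gamma^{\sigma,L}$, it is $1/\chi$ for $|t-t_j|\ge\sigma$. For $|t-t_j|<\sigma$ it is $L/2\sigma$, and there $c=0$.
\end{itemize}
Let $g(t)=\int_{t_j-a}^t\beta$ for $t<t_j$, and $g(t)=\int_{t_j+a}^t\beta$ for $t>t_j$. Put $w=e^{-gY_j}z$ on these intervals, and $w=z$ elsewhere. Away from the $t_j$ we get $\dot w=J\tilde bw$, where $\tilde b=(e^{gY_j})^*c\,e^{gY_j}$ near $t_j$. In all three cases
$$|\tilde b(t)|\le C\big(1+\log^2|t-t_j|\big)$$
near $t_j$, with a uniform constant. Let $\tilde b_0$ be the coefficient belonging to $\Sigma$. By dominated convergence, $\tilde b\to\tilde b_0$ in $L^1$ as $(\ep,\delta)\to0$ in the second case, and as $\sigma\to0$ in the third. In the third case $\tilde b$ does not depend on $L$.

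In the second and third cases, continuity of $z$ at $t_j$ means that
$$w(t_j+)=e^{L_jY_j}w(t_j-),\qquad L_j=\int_{t_j-a}^{t_j+a}\beta\,dt .$$
Let $\gamma[\tilde b,(L_j)]$ be the symplectic path that follows the flow of $\tilde b$, and pauses at each $t_j$ to apply $e^{sL_jY_j}$, $0\le s\le1$. Extend $g$ over the pause by $g(t_j-)-sL_j$. It is then continuous and vanishes at $t_j\pm a$. Left multiplication by $e^{\vartheta gY_j}$, $0\le\vartheta\le1$, is a homotopy with fixed endpoints from $\gamma[\tilde b,(L_j)]$ to a reparametrization of the original fundamental solution. So the two paths have the same index $i_W$.

{\bf Step 2.} Broken solutions. For $\Sigma$ itself we have $z=w+g\,(\phi_j^*w)J\phi_j$, and $|g|\to\infty$ logarithmically at $t_j$. Moreover
$$w(t)=w(t_j\pm)+O\big(|t-t_j|\log^2|t-t_j|\big).$$
So the limit $z(t_j\pm)$ exists if and only if $\phi_j^*w(t_j\pm)=0$, and it then equals $w(t_j\pm)$.

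For $\tau\in\R^k$ consider the problem
\begin{equation}\label{bvp}
\dot w=J\tilde bw,\qquad w(t_j+)=w(t_j-)+c_jJ\phi_j,\qquad \phi_j^*w(t_j-)=\tau_jc_j ,
\end{equation}
with the boundary values of $w$ in $W$. This is a system of $2n+k$ linear equations for $w(0),c_1,\dots,c_k$, and it depends continuously on $(\tilde b,\tau)\in L^1\times\R^k$. At $(\tilde b_0,0)$ its solutions are the broken solutions with boundary values in $W$. For $\tau_j=1/L_j$, its solutions correspond to the intersection of $W$ with the graph of the endpoint of $\gamma[\tilde b,(L_j)]$.

{\bf Step 3.} Proof of (\ref{fold}). Suppose that there is no nonzero broken solution with boundary values in $W$. Then (\ref{bvp}) has only the zero solution for $(\tilde b,\tau)$ in a convex neighborhood $U$ of $(\tilde b_0,0)$, with $\tilde b$ Hermitian. The set $U^-=U\cap\{\tau_j<0\text{ for all }j\}$ is connected. So $i_W(\gamma[\tilde b,(1/\tau_j)])$ is constant on $U^-$.

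For $\Sigma_{\ep,\delta}$ with $\ep$ small and fixed, every $L_j$ tends to $-\infty$ as $\delta\downarrow0$. So the corresponding point eventually lies in $U^-$. For $\gamma^{\sigma,L}$ we have $L_j=L+O(1)$ uniformly in $\sigma$, because $\chi(t)=\dot\chi(t_j)(t-t_j)+O(|t-t_j|^2)$. So the corresponding point lies in $U^-$ when $\sigma$ is small and $-L$ is large. Now (\ref{fold}) follows from (\ref{main}).

{\bf Step 4.} The general case. Replace $r$ by $r+\rho I$ with $\rho\in\C$. The determinant of (\ref{bvp}) at $\tau=0$ is an entire function of $\rho$. For a broken solution we have
$$\frac d{dt}\operatorname{Im}(\pi,x)=(\operatorname{Im}\rho)\,|x|^2$$
away from the $t_j$. The function $\operatorname{Im}(\pi,x)$ is a constant multiple of $(Jz,z)$. It is continuous at $t_j$, because $\phi_j^*z(t_j\pm)=0$ and $\phi_j^*J\phi_j=0$. If the boundary values lie in $W$, it takes the same value at $0$ and $T$. So for nonreal $\rho$ we get $x=0$, and then $\pi=p\dot x+qx=0$. Hence the zeros of the determinant are isolated.

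By Step 3 the index is finite at every real $\rho$ that is not a zero. By Definition \ref{D1} it is nonincreasing in $\rho$, so it is finite at $\rho=0$. A subspace attaining the supremum in Definition \ref{D1} at $\rho=0$ remains stably negative for small $\rho>0$. So the index is unchanged for such $\rho$. \qe

\begin{Ex}\label{E}
{\rm Take $\I(x)=\int_{-1}^1t|\dot x|^2dt$ with Dirichlet conditions, so that $d(W)=1$. Broken solutions are piecewise constant in $x$ and have $\pi=0$, so no nonzero one satisfies the boundary condition. By \cite[Theorem 1.2]{Zh01}, $i_W(\gamma^{\sigma,L})=m^+(L)=0$ for $L<0$. Theorem \ref{T4} gives $\mu(\I_W)=-1$.

Now fix $\delta>0$. Since $\int_0^1dt/t=\infty$, there is a real $\psi\in L^2(0,1)$ with $\int\psi=1$ and $\int t\psi^2<\delta/2$. Let $N$ consist of the $x\in H^1_0$ with $\dot x=u-(\int u)\psi$, where $u\in L^2(-1,0)$. Then $\ind(P|_N)=0$, and $\I^{0,\delta}\le-\frac\delta2\|u\|^2$ on $N$. Hence $m_P(\I^{\ep,\delta})\ge0$ for small $\ep>0$.

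So the limits in (\ref{main}) cannot be interchanged. The same example shows that no extension of the relative Morse index to singular systems can be the limit of the indices of all regular approximations.}
\end{Ex}

\end{document}
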